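\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\fil}{fill}

\title{Continuous Loewner driving functions and univalent Cauchy transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask which univalent Cauchy transforms come from the chordal Loewner equation with a continuous driving function. We give a necessary and sufficient condition when the reciprocal Cauchy transform is continuous up to the real line, and thereby characterize the hulls of all Loewner curves. The condition has two parts: an order relation between repeated boundary values, and the existence of an auxiliary subhull. For a large class of hulls the first part is enough. We then show that in general no countable list of tests can replace the second part: the measures generated by continuous driving functions form a complete analytic set, hence a set that is not Borel. The same is true of the functions in the class $S$ generated by Loewner's original equation. Both statements hold already for maps with continuous boundary values.
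\end{abstract}

\section{Introduction}

This paper is about the range of the Loewner equation with a continuous driving function, that is, about the conformal maps and the probability measures which this equation can produce.

Let $\mu$ be a probability measure on the real line with mean zero and finite variance $T$. Bauer \cite[Theorem 3.2]{bauer} showed that its reciprocal Cauchy transform $F$ is univalent in the upper half-plane $\HH$ exactly when $F=f(T;\cdot)$ for a solution of the chordal Loewner equation driven by a measurable family $\{\mu_t\}$ of probability measures. Franz, Hasebe and Schlei{\ss}inger \cite{fhs} removed the moment assumptions from the embedding theorem, and identified the measures with univalent Cauchy transform as the marginals of processes with monotonically independent increments.

The case of most interest is $\mu_t=\delta_{U(t)}$ with $U$ continuous. The equation is then
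\begin{equation}\label{E:loewner}
\frac{\partial}{\partial t}f(t;z)=-\frac{1}{z-U(t)}\,\frac{\partial}{\partial z}f(t;z),\qquad f(0;z)=z .
\end{equation}
This is the half-plane form of Loewner's original equation \cite{loewner}, and the equation that defines SLE \cite{schramm}. It generates all slit maps. It also generates other maps, as Kufarev \cite{kufarev} discovered; see \cite{mr,lr} for spirals and space-filling curves. It does not generate the map onto the complement of two disjoint slits. Bauer asked what kind of driving terms a given univalent Cauchy transform requires, and the basic instance of that question is when \eqref{E:loewner} suffices.

The corresponding question for a whole \emph{family} of maps was answered by Pommerenke \cite{pom66} in 1966. The driving function is continuous if and only if the family grows locally. The chordal version is in \cite{lsw}, a version for c\`adl\`ag driving functions is in \cite{ps}, and Yuan \cite{yuan} characterized the parametrized curves that grow locally. These theorems test a family that is given in advance. A single map, however, usually belongs to many families. Schlei{\ss}inger \cite{schl} described the measures that correspond to slits, and related embedding problems are collected in \cite{hs}, but we know of no earlier criterion that decides whether a single map is generated by a continuous driving function.

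We give such a criterion for all $F$ that are continuous up to the real line. A continuous driving function must build the final boundary from its two ends toward one point, which we call a tip. This restricts the order in which $F$ repeats its boundary values. The driving function must also get from one end to the other, and since it cannot move without making the hull grow, it needs a bridge inside the final hull. A tip and a bridge turn out to be sufficient. When they exist, the hull can even be drawn by a continuous curve. The result is thus an analogue of the Hahn--Mazurkiewicz theorem for Loewner curves.

A bridge often exists automatically. In general, deciding whether there is one is as hard as deciding whether a countable tree has an infinite branch. Consequently the range of \eqref{E:loewner} is not a Borel set, and neither is the range of the radial equation. This contrasts with the equation driven by measures, whose range among compactly supported laws is described by a sequence of moment inequalities \cite[Theorem 3.4]{bauer}. For maps without continuous boundary values we show that a tip is necessary, but we give no sufficient condition.

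Section~\ref{S:prelim} contains notation and some facts about hulls. Section~\ref{S:results} states the main results, Theorems~\ref{T:criterion}, \ref{T:nonborel} and \ref{T:radial}. The criterion is shown to be necessary in Section~\ref{S:necessity} and sufficient in Section~\ref{S:sufficiency}. In Section~\ref{S:trees} we encode trees by hulls, and in Section~\ref{S:radial} we pass to the unit disk.

\section{Preliminaries}\label{S:prelim}

A \emph{hull} is a bounded, relatively closed set $K\subset\HH$ such that $\HH\setminus K$ is a simply connected domain. Let $F_K:\HH\to\HH\setminus K$ be the conformal map with $F_K(z)-z\to0$ at infinity, and let $g_K$ be its inverse. Then
\[
\frac1{F_K(z)}=\int_{\RR}\frac{\mu_K(dx)}{z-x},
\]
and $K\mapsto\mu_K$ is a bijection onto the compactly supported probability measures with mean zero and univalent Cauchy transform. The solution of \eqref{E:loewner} has the form $f(t;\cdot)=F_{K_t}$ with increasing hulls $K_t$. We call $K$ and $\mu_K$ \emph{continuously generated} if $K=K_T$ for some continuous $U$ and some $T$.

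For hulls $A\subset K$ put $K/A=g_A(K\setminus A)$. This is a hull, and $F_K=F_A\circ F_{K/A}$. If $E\subset\overline\HH$, the set $E\cap\HH$ is bounded, and $E\cup\RR$ is closed and connected, let $\fil(E)$ be the hull whose complement is the unbounded component of $\HH\setminus E$. A continuous curve $\eta$ is a \emph{Loewner trace} if, after a change of parameter, $\fil(\eta[0,t])=K_t$ for a continuous driving function.

Unless indicated otherwise, an interval is open, bounded and nonempty. For $I\subset\RR$, we write $F_K(I)$ for the set of all cluster values of $F_K$ at points of $I$. We say that $F_K$ is \emph{real} on an open set $I$ if $F_K(I)\subset\RR$. It then extends across $I$ by reflection, with positive derivative. For $K\neq\emptyset$ let $[a_K,b_K]$ be the smallest closed interval outside of which $F_K$ is real.

We call $K$ \emph{locally connected} if $K\cup\RR$ is locally connected. This is equivalent to $F_K$ being continuous on $\overline\HH$ \cite[Theorem 2.1]{pom92}. In that case $[F_K(a_K),F_K(b_K)]$ is the \emph{base} of $K$. It may be a single point. By Torhorst's theorem \cite{whyburn}, the fill of a continuous curve that starts on $\RR$ is locally connected. We shall often use that $F_K$ is constant on no interval. We shall also use that, if $\fil(E)\subset K$, then a boundary value of $F_K$ which lies in $\fil(E)$ lies in $E$.

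Let $D(\xi,r)$ be the closed disk of radius $r$ about $\xi\in\RR$. By \cite[Corollary 3.44]{lawler},
\begin{equation}\label{E:small}
|F_A(z)-z|\le3r\quad\text{for }z\in\HH,\text{ if }A\subset D(\xi,r).
\end{equation}
Let $A\subset A'\subset A''$. It follows that if $A''/A\subset D(\xi,r)$, then $A'/A$ and $A''/A'$ lie in $D(\xi,4r)$. Conversely, if these two hulls lie in $D(\xi,r)$, then $A''/A\subset D(\xi,4r)$. By Beurling's estimate, see \cite[Lemma 4.5]{lmr}, for each $R$ there is a $C$ such that
\begin{equation}\label{E:beurling}
\diam g_A(E)\le C(\diam E)^{1/2}
\end{equation}
whenever $E\subset\HH\setminus A$ is connected and $A\cup E\subset D(0,R)$.

Let $A_s$, $s\in[s_1,s_2]$, be strictly increasing hulls. We say that they are \emph{driven by} $V:[s_1,s_2]\to\RR$ if $V$ is continuous and, after a continuous increasing change of parameter, $A_s/A_{s_1}$ are the hulls of \eqref{E:loewner} with driving function $V$.

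\begin{theorem}[Local growth, \cite{pom66,lsw}]\label{T:local}
The strictly increasing hulls $A_s$ are driven by $V$ if and only if, for each $s_0$, the hulls $A_{s_0}/A_s$ as $s\uparrow s_0$, and the hulls $A_s/A_{s_0}$ as $s\downarrow s_0$, shrink to the point $V(s_0)$.
\end{theorem}

The usual hypothesis is that $\diam(A_{s'}/A_s)\to0$ uniformly as $s'-s\to0$. It follows from the one above by \eqref{E:small} and compactness.

In the next three lemmas $K\neq\emptyset$ is locally connected and $F=F_K$. For a hull $A\subset K$ we write $\Phi_A=F_{K/A}=g_A\circ F$.

\begin{lemma}\label{L:equi}
The maps $\Phi_A$ extend continuously to $\overline\HH$, and have a common modulus of continuity $\omega$ on $[a_K,b_K]$. For $x\in\RR$, the value $\Phi_A(x)$ is real if and only if $F(x)\in A\cup\RR$. In that case $F(x)$ is the only asymptotic value of $F_A$ at $\Phi_A(x)$. In particular $\Phi_A(x)=\Phi_A(y)$ implies $F(x)=F(y)$.
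\end{lemma}

\begin{proof}
For the first statement apply \eqref{E:beurling} to the images under $F$ of short segments in $\HH$. The second holds because $g_A$ is a homeomorphism of $\HH\setminus A$ onto $\HH$. Finally, $F_A$ tends to $F(x)$ along the curve $\Phi_A(x+iy)$, $y\downarrow0$, and by Lindel\"of's theorem it has at most one asymptotic value at each point.
\end{proof}

For $l\le r$ put $K(l,r)=\fil\bigl(F((-\infty,l])\cup F([r,\infty))\bigr)$.

\begin{lemma}\label{L:separate}
(i) If $F(x)\in\RR$, then $F((-\infty,x])$ and $F([x,\infty))$ meet only in $F(x)$. The function $F$ is nondecreasing on $\{x\in\RR:F(x)\in\RR\}$.

(ii) Suppose $l<r$ and $F(l)=F(r)=q$. Then there is a Jordan domain $D\subset\HH\setminus K(l,r)$ with $F([l,r])\subset D\cup\{q\}$. Moreover $\Phi_A(l)=\Phi_A(r)$ for every hull $A\subset K(l,r)$.
\end{lemma}

\begin{proof}
(i) The curve $F(x+iy)$, $y>0$, is a crosscut of $\HH$ from $F(x)$ to $\infty$ that misses $F(\RR)$. The images of the quadrants $\Re z<x$ and $\Re z>x$ lie to its left and to its right, respectively.

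(ii) The semicircle over $[l,r]$ is mapped onto a Jordan curve in $(\HH\setminus K)\cup\{q\}$. Let $D$ be its interior. The half-disk is mapped into $D$, and the unbounded part of $\HH$ into the exterior. So $F([l,r])\subset D\cup\{q\}$. The connected set $D\cup(\HH\setminus K)$ misses $F(\RR\setminus(l,r))$, and hence misses $K(l,r)$. Points of $\partial D\setminus\{q\}$ near $q$ can be joined by arcs of small diameter in $\overline D\setminus\{q\}$. Thus \eqref{E:beurling} gives the last statement.
\end{proof}

\begin{lemma}\label{L:cap}
Let $A\subset K$ be a hull and let $(x,y)$ be a component of $\{w\in\RR:\Phi_A(w)\in\HH\}$ with $\Phi_A(x)<\Phi_A(y)$. There is a crosscut $\Gamma$ of $\HH$ from $\Phi_A(x)$ to $\Phi_A(y)$ with these properties:

(i) $\Gamma$ and the region below it lie in the interior of $K/A$;

(ii) $F_A(\Gamma)$ tends to $F(x)$ and $F(y)$ at its two ends, and stays within distance $y-x$ of $F([x,y])$.
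\end{lemma}

We call $\Gamma$ a \emph{cap} for $(x,y)$.

\begin{proof}
The curve $\Phi_A([x,y])$ contains a Jordan arc $\alpha[0,1]$ from $\Phi_A(x)$ to $\Phi_A(y)$, and $\alpha(0,1)\subset\HH$. The Jordan domain $W$ between $\alpha$ and $\RR$ lies in $K/A$, because $\Phi_A(\HH)$ is connected and unbounded and misses $\partial W$. The curve $F_A\circ\alpha$ lies in $F([x,y])$ and tends to $F(x)$ and $F(y)$ at its ends. Push $\alpha$ into $W$, keeping its endpoints fixed, by so little that the resulting crosscut satisfies
\[
|F_A(\Gamma(s))-F_A(\alpha(s))|\le\min(y-x,s,1-s),\qquad 0<s<1.\qedhere
\]
\end{proof}

\section{Continuously generated Cauchy transforms}\label{S:results}

Let $K$ be a hull and $F=F_K$. An interval $(x,y)$ is \emph{left-covered} for $K$ if
\[
F((x,y))\subset F((-\infty,x])\cup\RR,
\]
and \emph{right-covered} if $F((x,y))\subset F([y,\infty))\cup\RR$. Both properties pass to subintervals. An interval on which $F$ is real has both.

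Let $K\ne\emptyset$ and write $[a,b]=[a_K,b_K]$. A point $u\in[a,b]$ is a \emph{tip} of $K$ if no interval in $[a,u]$ is left-covered and no interval in $[u,b]$ is right-covered. We call $K$ \emph{rightward} if $b$ is a tip, and \emph{leftward} if $a$ is a tip. The empty hull counts as both.

For a slit, the left side corresponds to a right-covered interval and the right side to a left-covered one. The only tip is the preimage of the free end. A hull in the shape of the letter Y has no tip. For a half-disk every point of $[a,b]$ is a tip.

Now let $K$ be locally connected and let $u$ be a tip. Consider a locally connected hull $B\subset K$ with the same base as $K$, where $B=\emptyset$ is allowed if that base is a point. Put
\[
Z_B=\{x\in[a,b]:F(x)\in B\cup\RR\}.
\]
We call $B$ a \emph{bridge} for $u$ if one of the following holds:
\begin{itemize}
\item $B$ is rightward, $Z_B\cap[a,u]$ is connected, and $Z_B\cap[u,b]$ is nowhere dense in $\RR$;
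\item $B$ is leftward, $Z_B\cap[u,b]$ is connected, and $Z_B\cap[a,u]$ is nowhere dense in $\RR$.
\end{itemize}
In the first case, $B$ follows the boundary of $K$ from the left end for a while. It then reaches the right end without using up any further boundary arc.

\begin{theorem}\label{T:criterion}
For a nonempty locally connected hull $K$ the following are equivalent:

(i) $K$ is continuously generated.

(ii) $K=\fil(\eta[0,T])$ for a Loewner trace $\eta$.

(iii) $K$ has a tip which admits a bridge.
\end{theorem}

The hull of a Loewner trace is always locally connected, so the theorem describes all such hulls. A continuous driving function with locally connected hulls need not have a trace, by an example of Belyaev discussed in \cite{yuan}. Thus the passage from (i) to (ii) may require a new driving function.

\begin{corollary}\label{C:simple}
Let $K\neq\emptyset$ be locally connected, and suppose that $F([a,b])$ contains no interval of $\RR$. Then $K$ is continuously generated if and only if, within $[a,b]$, no left-covered interval lies to the left of a right-covered interval.
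\end{corollary}

The hypothesis holds if $\overline K$ meets $\RR$ in one point. It also holds if the density $-\pi^{-1}\Im(1/F)$ of $\mu_K$ has only countably many zeros in $[a,b]$. Without the hypothesis the situation is quite different.

Recall that a subset of a Polish space is \emph{analytic} if it is a continuous image of a Polish space. It is \emph{complete analytic} if, in addition, every analytic subset of $\mathbb N^{\mathbb N}$ is its preimage under a continuous map. Such a set is not Borel \cite{kechris}.

\begin{theorem}\label{T:nonborel}
The continuously generated measures form a complete analytic subset of the space of probability measures on $\RR$, with the weak topology. There is a compact family of measures $\mu_K$ whose continuously generated members already form a complete analytic set, and in which every $K$ is locally connected, has empty interior, and has a tip.
\end{theorem}

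Hence continuous generation is not equivalent to any condition built from inequalities for moments, Grunsky coefficients or values of the Cauchy transform by countably many Boolean operations and limits.

Let $S$ be the class of univalent functions $f(z)=z+\cdots$ on the unit disk $\DD$, with the topology of locally uniform convergence. Call $f\in S$ continuously generated if $f=f_0$ for a Loewner chain $f_t(z)=e^tz+\cdots$, $t\ge0$, such that
\begin{equation}\label{E:radial}
\frac{\partial}{\partial t}f_t(z)=zf_t'(z)\,\frac{\kappa(t)+z}{\kappa(t)-z}
\end{equation}
for a continuous $\kappa:[0,\infty)\to\partial\DD$.

\begin{theorem}\label{T:radial}
The continuously generated functions form a complete analytic subset of $S$. So do those among them which extend continuously to $\overline\DD$ in the spherical metric.
\end{theorem}

\section{Tips and bridges}\label{S:necessity}

We use the backward Loewner flow on the real line, the standard tool for studying the welding of slits \cite{mr,lind}. The first part of the next proposition holds for arbitrary hulls.

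\begin{proposition}\label{P:order}
Let $K=K_T$, $T>0$, be generated by the continuous function $U$. Put $u=U(T)$ and $[a,b]=[a_K,b_K]$.

(i) The point $u$ is a tip of $K$.

(ii) Suppose that $K$ is locally connected and $a<u<b$. After a reflection in the imaginary axis if necessary, there is a hull $A\subset K$ such that $\Phi_A$ is real on no interval in $[u,b]$, and no interval in $[\Phi_A(a),\Phi_A(b)]$ is left-covered for $A$.
\end{proposition}

\begin{proof}
Write $F=F_K$ and $\Phi_t=F_{K/K_t}$. By \cite[Theorem 5.4]{bauer},
\begin{equation}\label{E:flow}
\frac{\partial}{\partial t}\Phi_t(z)=\frac1{\Phi_t(z)-U(t)},\qquad \Phi_T(z)=z .
\end{equation}
Let $O_t$ be the set of real $x\ne u$ for which the solution with terminal value $x$ exists on $[t,T]$ without meeting $U$. This set is open, and $\Phi_t$ is real on it. Two real solutions on the same side of $U$ move apart as $t$ decreases. Hence $O_t=\RR\setminus[l_t,r_t]$ with $l_t\le u\le r_t$.

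We claim that
\begin{equation}\label{E:claim}
\text{if $t<T$ and $\Phi_t$ is real on an interval $I$, then }I\subset O_t .
\end{equation}
From \eqref{E:flow} we have
\[
\log\frac{\Im\Phi_t(z)}{\Im z}=\int_t^T\frac{ds}{|\Phi_s(z)-U(s)|^2}.
\]
In particular $\Im\Phi_s\le\Im\Phi_t$ for $s\in[t,T]$, so each such $\Phi_s$ is real on $I$. By \eqref{E:small} and Vitali's theorem, the reflected functions depend continuously on $s$. Fatou's lemma gives, for every compact interval $I'\subset I$,
\[
\int_t^T\int_{I'}\frac{dx}{(\Phi_s(x)-U(s))^2}\,ds\le\int_{I'}\log\Phi_t'(x)\,dx<\infty .
\]
Suppose $\Phi_{s_0}(x_0)=U(s_0)$ for some $s_0\in[t,T]$ and some interior point $x_0$ of $I'$. Then $\Phi_s-U(s)$ changes sign on $I'$ for all $s$ near $s_0$, and the inner integral is infinite for these $s$. This is impossible. So $\Phi_s(x)$ never meets $U(s)$ for $x\in I$, and it solves \eqref{E:flow}. This proves \eqref{E:claim}. In particular $[a,b]=[l_0,r_0]$ contains $u$.

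For $x\in[a,u)$ the set $\{t:x\in O_t\}$ has the form $(\tau(x),T]$ with $0\le\tau(x)<T$. We have $\Phi_t(x)-U(t)\to0$ as $t\downarrow\tau(x)$. The solution from a point $x'<x$ stays at distance at least $x-x'$ from $U$ on $(\tau(x),T]$. Therefore $l_{\tau(x)}=x$. In the same way we define $\tau(x)$ for $x\in(u,b]$, and then $r_{\tau(x)}=x$.

(i) Suppose $(x,y)\subset[a,u]$ is left-covered. By increasing $x$ we may assume that $F((x,y))\subset F((-\infty,x))\cup\RR$. Let $t=\tau(x)$. Since $\Phi_t$ is real on $(-\infty,x)$, we have $F((-\infty,x))\subset K_t\cup\RR$. Hence $F((x,y))\subset K_t\cup\RR$, so that $\Phi_t$ is real on $(x,y)$. As $(x,y)\subset[l_t,r_t]$, this contradicts \eqref{E:claim}. The other side is symmetric.

(ii) Reflecting if necessary, assume $\tau(a)\le\tau(b)$. Put $t=\tau(b)$ and $A=K_t$. Since $r_t=b$, the first assertion follows from \eqref{E:claim}. By \eqref{E:small} and Theorem~\ref{T:local}, $\Phi_s$ is continuous in $s$, uniformly on $\overline\HH$. Thus
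\[
\Phi_t(b)=U(t),\qquad \Phi_{\tau(a)}(a)=U(\tau(a)).
\]
If $t=0$, then $\Phi_t(a)=\Phi_t(b)$ and we are done. Otherwise consider the driving function on $[0,t]$ only. The backward solution starting from $\Phi_t(a)$ at time $t$ meets $U$ at time $\tau(a)$. By what we have proved, applied to $A$, this gives $\Phi_t(a)\ge a_A$. So $[\Phi_t(a),\Phi_t(b)]\subset[a_A,U(t)]$, and $U(t)$ is a tip of $A$ by (i).
\end{proof}

The hull $A$ need not be locally connected. The next lemma enlarges it to a bridge. We first reformulate part of the definition. For a locally connected hull $B\subset K$, the map $F_B$ is real outside $[\Phi_B(a),\Phi_B(b)]$. If $B\ne\emptyset$, then $B$ has the same base as $K$ exactly when this closed interval equals $[a_B,b_B]$. Hence $B$ is rightward and has the same base as $K$ if and only if
\begin{equation}\label{E:span}
\text{no interval in $[\Phi_B(a),\Phi_B(b)]$ is left-covered for $B$.}
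\end{equation}
This remains true for $B=\emptyset$.

\begin{lemma}\label{L:bridge}
Let $K$ be locally connected with tip $u$. Let $A\subset K$ be a hull and put $Z=\{x\in\RR:\Phi_A(x)\in\RR\}$. Suppose that $Z\cap[u,b]$ is nowhere dense, and that no interval contained in $\Phi_A(Z\cap[u,b])$ is left-covered for $A$. Then $u$ admits a bridge.
\end{lemma}

\begin{proof}
Let $l=\max(Z\cap[a,u])$. We alter the curve $F|_{[a,b]}$ on each component $(x,y)$ of $\RR\setminus Z$ with $x\ge l$. If $\Phi_A(x)=\Phi_A(y)$, then $F(x)=F(y)$ and we make the curve constant there. Otherwise we choose a cap $\Gamma$ and use $F_A(\Gamma)$. By Lemma~\ref{L:cap} the new curve is continuous and lies in $K\cup\RR$. Let $E$ be its range together with $\RR$, and put $B=\fil(E)$. Then $B\subset K$ is locally connected.

We show first that $A\subset B$. If not, some path in $\HH\setminus E$ comes from $\infty$ and first meets $A$ at a point $p$. By \eqref{E:beurling} its image under $g_A$ ends at a real point $\xi$. This image crosses no cap and does not meet $\Phi_A([a,l])$ in $\HH$. So $\xi$ lies in none of the intervals $(\Phi_A(x),\Phi_A(y))$, where $(x,y)$ is a component of $\RR\setminus Z$. Since $\Phi_A$ is nondecreasing on $Z$, it follows that $\xi=\Phi_A(z)$ with $z\in Z$. Lemma~\ref{L:equi} now gives $p=F(z)\in E$, a contradiction.

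Put $\Psi=F_{B/A}$. This map is continuous on $\overline\HH$ by Lemma~\ref{L:equi}, and $\Phi_A=\Psi\circ\Phi_B$. The boundary of $B/A$ in $\HH$ is contained in the union of $\Phi_A([a,l])$ and the caps. If $x>l$ and $x\notin Z$, then $\Phi_A(x)$ is not in this union, by Lemmas~\ref{L:separate}(i) and \ref{L:cap}(i). Therefore
\[
Z_B=[a,l]\cup(Z\cap[l,b]).
\]
This set meets $[a,u]$ in $[a,l]$ and is nowhere dense in $[u,b]$.

It remains to prove \eqref{E:span}. The map $\Phi_B$ is an increasing homeomorphism of $(-\infty,l]$ onto $(-\infty,\Phi_B(l)]$, and $F=F_B\circ\Phi_B$. Since $u$ is a tip of $K$, no interval in $[\Phi_B(a),\Phi_B(l)]$ is left-covered for $B$.

Suppose that $I\subset[\Phi_B(l),\Phi_B(b)]$ is left-covered for $B$. By Lemma~\ref{L:separate}(i) for $\Psi$, the nonreal points of $\Psi(I)$ lie on caps. Near a point of a cap, the boundary of $B/A$ is contained in that cap, and one side of the cap belongs to $B/A$. So $\Psi$ takes such a value only once, and $F_B$ takes the corresponding value only once. It follows that $\Psi$ is real on $I$.

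The interval $I'=\Psi(I)$ lies in $[\Phi_A(l),\Phi_A(b)]$ and does not pass below a cap. Hence $I'\subset\Phi_A(Z\cap[u,b])$. Also $F_A(I')=F_B(I)\subset A\cup\RR$. A nonreal point of this set equals $F_B(w)$ for some $w\le\inf I$. As the point lies in $A$, the value $\Psi(w)$ is real, and $\Psi(w)\le\inf I'$ by monotonicity. The point is a cluster value of $F_A$ at $\Psi(w)$. Thus $I'$ is left-covered for $A$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:criterion}, (i)$\Rightarrow$(iii)]
The point $u=U(T)$ is a tip. If $u=a$ or $u=b$, then $K$ itself is a bridge. Otherwise apply Lemma~\ref{L:bridge} to the hull $A$ of Proposition~\ref{P:order}(ii).
\end{proof}

\section{Loewner traces}\label{S:sufficiency}

In this section $K\neq\emptyset$ is locally connected, $F=F_K$ and $[a,b]=[a_K,b_K]$. The basic step is to run along the boundary of $K$. The estimate behind it is the one used in \cite{yuan} to deduce local growth from continuity of the mapped-out curve.

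\begin{lemma}\label{L:trace}
Let $A\subset K$ be a hull, let $a\le x_1<x_2\le b$, and suppose $F(x_1)\in A\cup\RR$. If the hulls $A_x=\fil(A\cup F([x_1,x]))$, $x\in[x_1,x_2]$, are strictly increasing, then they are driven by $V(x)=\Phi_{A_x}(x)$. The same holds with left and right interchanged.
\end{lemma}

\begin{proof}
For $x<x'$ we have
\[
A_{x'}/A_x=\fil\bigl(\Phi_{A_x}([x,x'])\bigr)\subset D\bigl(V(x),\omega(x'-x)\bigr).
\]
By \eqref{E:small}, also $|V(x')-V(x)|\le4\omega(x'-x)$. Now use Theorem~\ref{T:local}.
\end{proof}

\begin{remark}\label{R:rightward}
Take $A=\emptyset$ and $[x_1,x_2]=[a,b]$. If $A_x=A_y$ with $x<y$, then $(x,y)$ is left-covered. So the boundary curve of a rightward hull is a Loewner trace. Its driving function starts at $F(a)$ and ends at $b$. For a leftward hull the reversed boundary curve is a Loewner trace, and the driving function runs from $F(b)$ to $a$.
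\end{remark}

When the tip is an interior point, the two parts of the boundary have to be drawn alternately, in general infinitely often.

\begin{proposition}\label{P:twosided}
Suppose that $u$ is a tip of $K$ and that $F(x)\in\HH$ for $a<x\le u$. Then $K$ is the hull of a Loewner trace. The trace and its driving function both start at $F(b)$.
\end{proposition}

\begin{proof}
Order the compact set
\[
P=\{(l,r)\in[a,u]\times[u,b]:F(l)=F(r)\}
\]
by inclusion of the closed intervals $[l,r]$. Choose a maximal chain $\mathfrak C\subset P$. It is closed and contains $(u,u)$. For $p=(l,r)\in\mathfrak C\cup\{(a,b)\}$ put
\[
s=(l-a)+(b-r),\qquad A_s=K(l,r),\qquad \eta(s)=F(r),\qquad V(s)=\Phi_{A_s}(r).
\]
The parameters $s$ form a closed set $\Sigma\subset[0,b-a]$, with $A_0=\emptyset$ and $A_{b-a}=K$. If $p\in\mathfrak C$, then also $V(s)=\Phi_{A_s}(l)$, by Lemma~\ref{L:separate}(ii).

We extend $A_s$, $\eta$ and $V$ over each gap of $\Sigma$. Let the ends of the gap correspond to $[l,r]\supsetneq[l',r']$. We have
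\begin{equation}\label{E:contact}
F([l,r])\cap F(\RR\setminus(l,r))\subset\{F(r)\}\cup\RR .
\end{equation}
This is Lemma~\ref{L:separate}(ii) if $(l,r)\in P$, and it is trivial if $(l,r)=(a,b)$. We proceed in three steps, omitting any that is degenerate.

\emph{Step 1.} Follow $F(x)$ as $x$ decreases from $r$ to $r'$. If $K(l,x)=K(l,y)$ for some $r'\le x<y\le r$, then \eqref{E:contact} shows that $(x,y)$ is right-covered, which is excluded. So Lemma~\ref{L:trace} applies. We arrive at the hull $A=K(l,r')$ with driving value $\Phi_A(r')$. By Lemma~\ref{L:separate}(ii) this equals $\Phi_A(l')$.

\emph{Step 2.} We claim that $\Phi_A(x)\in\HH$ for $l<x<l'$. If not, then $F(x)\in A\cup\RR$. By hypothesis $F(x)\notin\RR$, so $F(x)\in F((-\infty,l])\cup F([r',\infty))$. By \eqref{E:contact}, $F(x)=F(y)$ for some $y\in[r',r]$. The pair $(x,y)$ could then be added to $\mathfrak C$, a contradiction.

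If $\Phi_A(l)=\Phi_A(l')$, then $F(l)=F(l')$ and we put $A'=A$. Otherwise take a cap $\Gamma$ for $(l,l')$, and follow $F_A(\Gamma)$ from $F(l')$ to $F(l)$. This leads to the hull $A'$ with $A'/A=C$, where $C=\fil(\Gamma)$. The map $F_C$ is injective on $\overline\HH$, so $C$ is leftward. By Remark~\ref{R:rightward}, the driving function moves continuously from $\Phi_A(l')$ to
\[
a_C=F_C^{-1}(\Phi_A(l))=\Phi_{A'}(l).
\]

\emph{Step 3.} Follow $F(x)$ as $x$ increases from $l$ to $l'$. By the claim in Step 2 and Lemma~\ref{L:cap}(i), $F((l,l'))$ misses $A'\cup\RR$. An interval on which the hulls $\fil(A'\cup F([l,x]))$ were constant would therefore be left-covered. So Lemma~\ref{L:trace} applies, with initial value $\Phi_{A'}(l)$. The cap lies below the curve $\Phi_A([l,l'])$, so the final hull is $K(l',r')$. The final values of $\eta$ and $V$ are the ones already assigned to $(l',r')$.

We now have $A_s$, $\eta(s)$ and $V(s)$ for all $s\in[0,b-a]$, and $A_s=\fil(\eta[0,s])$. The hulls increase strictly on each gap. They are also distinct for distinct elements of $\mathfrak C$, by Lemma~\ref{L:separate}(ii) and because $F$ is constant on no interval. On a gap, $\eta$ is continuous and stays within distance $l'-l$ of $F([l,l'])\cup F([r',r])$. As $F$ is uniformly continuous on $[a,b]$, the whole curve $\eta$ is continuous.

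It remains to check the condition of Theorem~\ref{T:local} at a point $s_0\in\Sigma$, from a side on which $s_0$ is a limit of points of $\Sigma$. Let $s<s'$ correspond to $(l,r)$ and $(l',r')$ in $\mathfrak C$. Since $\Phi_{A_s}(l)=\Phi_{A_s}(r)=V(s)$,
\[
A_{s'}/A_s=\fil\bigl(\Phi_{A_s}([l,l']\cup[r',r])\bigr)\subset D\bigl(V(s),\omega(s'-s)\bigr),
\]
and $|V(s')-V(s)|\le4\omega(s'-s)$. This gives the condition along $\Sigma$. For the intermediate parameters it follows from \eqref{E:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:criterion}, conclusion]
The implication (ii)$\Rightarrow$(i) is trivial. Assume (iii). By symmetry let the bridge $B$ be rightward, and write $Z_B\cap[a,u]=[a,l]$. If $B\ne\emptyset$, we first draw its boundary as in Remark~\ref{R:rightward}. The driving function ends at $b_B=\Phi_B(b)$. If $u=b$, then $l=b$ and $B=K$, and we are done.

Let $u<b$ and $K'=K/B$. This hull is locally connected, its map is $\Phi_B$, and $[a_{K'},b_{K'}]=[l,b]$. Moreover $\Phi_B(x)\in\HH$ for $l<x\le u$. Every interval in $[l,b]$ has a subinterval on which $\Phi_B$ takes no real value. If such a subinterval is left-covered or right-covered for $K'$, then it is so for $K$, because $F=F_B\circ\Phi_B$. Hence $u$ is a tip of $K'$.

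By Proposition~\ref{P:twosided}, $K'$ is the hull of a Loewner trace $\eta'$ starting at $\Phi_B(b)$. The boundary curve of $B$ followed by $F_B\circ\eta'$ is the required trace.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:simple}]
The stated condition says exactly that $K$ has a tip $u$, so it is necessary. If it holds, then $F$ is real on no interval in $[u,b]$, since such an interval would be right-covered. Thus $A=\emptyset$ satisfies the first hypothesis of Lemma~\ref{L:bridge}. The second is vacuous, and so $u$ admits a bridge.
\end{proof}

\section{Hulls built from trees}\label{S:trees}

A \emph{tree} is a nonempty set $\TT$ of finite sequences of natural numbers that is closed under taking initial segments. The trees form a compact metrizable space in the product topology. A tree is \emph{ill-founded} if it contains all initial segments of some infinite sequence. The ill-founded trees form a complete analytic set \cite[Theorem 27.1]{kechris}. Coding countable structures by dendrites is a familiar device, see \cite{cdm}. Our coding depends on the side of an arc to which a branch is attached.

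A \emph{thorn} on an oriented segment $e$ is a closed triangle with one vertex, the \emph{apex}, at an interior point of $e$, and otherwise strictly on one side of the line through $e$. Its \emph{axis} is the segment from the apex to the centroid, oriented away from the apex. We fix a countable system of thorns with the following properties.
\begin{itemize}
\item The first generation consists of pairwise disjoint thorns on the upper side of $[0,1]$. They lie in the strip $0<\Re z<1$, and their apexes are dense in $[0,1]$.
\item The axis of each thorn carries pairwise disjoint thorns of the next generation, which lie in the interior of that thorn. The apexes of those on the left are dense in the axis. Each one on the right has a \emph{type} $n\in\mathbb N$, and the apexes of each type are dense in the axis.
\item All diameters are less than $1$, and only finitely many exceed any given $\epsilon>0$.
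\end{itemize}
Such a system is obtained by adding one sufficiently small triangle at a time.

Given a tree $\TT$, we \emph{keep} some of the thorns, and label each kept thorn and its axis by an element of $\TT\cup\{*\}$.
\begin{itemize}
\item The thorns of the first generation are kept. Their label is the empty sequence.
\item On every kept axis all left thorns are kept, with label $*$.
\item On an axis with label $\sigma\in\TT$ all right thorns are kept. One of type $n$ has label $\sigma n$ if $\sigma n\in\TT$, and label $*$ otherwise.
\item On an axis with label $*$ no right thorn is kept.
\end{itemize}
Let $K^+$ be the closure in $\HH$ of the union of the kept axes. Let $K^-$ be its mirror image in the imaginary axis, and put $K=K_\TT=K^-\cup K^+$.

The part of $K\cup\RR$ in a kept thorn is connected, and is attached to the rest only at the apex. A point of $K$ that lies on no axis is the intersection of a nested sequence of thorns. Since the diameters tend to zero, $K\cup[-1,1]$ is a dendrite, that is, a locally connected continuum without simple closed curves. Every arc in it contains a segment of an axis or of $\RR$. Hence $K$ is a hull with empty interior and base $[-1,1]$. All hulls contained in $K$ are locally connected, because subcontinua of dendrites are dendrites. Write $F=F_K$. By symmetry $a=-b$, $F(0)=0$, and $F([0,b])=K^+\cup[0,1]$.

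Let $N\subset K$ be a hull. We call an interval $I$ a \emph{free right side} of $N$ if $F_N$ maps $I$ homeomorphically onto a segment of an axis, moving toward the apex. If $F_N$ moves away from the apex, $I$ is a \emph{free left side}. By reflection, a segment of an axis in $N$ contains the image of a free right side if and only if $\HH\setminus N$ contains a half-disk that rests on the segment from the right. The same holds on the left.

\begin{lemma}\label{L:sides}
(i) A free right side of $N$ is left-covered for $N$.

(ii) An interval that is left-covered for $N$ contains a free right side of $N$, or an interval on which $F_N$ is real.

(iii) Every interval in $[0,b]$ contains a free right side of $K$ that is mapped into an axis with label $*$.

The mirror images of these statements also hold.
\end{lemma}

\begin{proof}
(i) Let $(x,y)$ be a free right side. Each point of $F_N((x,y))$ separates $F_N(x)$ from $\RR$ in $N\cup\RR$. It therefore lies on the connected set $F_N((-\infty,x])$.

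(ii) Let $I$ be left-covered. By Lemma~\ref{L:separate}(ii), $F_N$ is injective on $I$. After shrinking $I$ we may assume that $F_N(I)$ is a segment of $\RR$ or of an axis. In the second case suppose that $F_N$ moves away from the apex. Choose $y\in I$ and $x\le\inf I$ with $F_N(x)=F_N(y)$. The set $F_N((-\infty,x])$ joins $\RR$ to $F_N(y)$, so it contains the segment $F_N((\inf I,y))$. This contradicts Lemma~\ref{L:separate}(ii) for the pair $x,y$.

(iii) Suppose $F(l)=F(r)$ for two points $l<r$ of the interval, and take $D$ from Lemma~\ref{L:separate}(ii). The set $D\cap K^+$ is nonempty and relatively open, so it contains the axis of a kept left thorn. That axis has label $*$, and hence a free right side. This side lies in $(l,r)$, because $F(\RR\setminus(l,r))$ misses $D$.

If instead $F$ is injective on the interval, then it maps a subinterval onto a segment of $[0,1]$ or of an axis. A half-disk in $\HH\setminus K$ rests on that segment. Kept thorns are dense everywhere except on the right of the axes labelled $*$, and the assertion follows.
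\end{proof}

By (iii) and the mirror image of (ii), no interval in $[0,b]$ is right-covered for $K$. By symmetry, $0$ is a tip of $K_\TT$ for every tree $\TT$.

\begin{proposition}\label{P:reduction}
The hull $K_\TT$ is continuously generated if and only if $\TT$ is ill-founded. In that case it is the hull of a Loewner trace starting at $-1$.
\end{proposition}

\begin{proof}
Let $(n_1,n_2,\dots)$ be an infinite branch of $\TT$. Select all axes of the first generation. On each selected axis of generation $k$, select the axes of all right thorns of type $n_k$. All selected axes are kept, and none has label $*$. Let $B$ be the union of $K^-$ and the closure in $\HH$ of the selected axes.

The hull $B$ has base $[-1,1]$, and its axes are attached densely along this base. Each axis in $B$ has a dense set of branches in $B$ on its right. For $K^-$ these are the mirror images of the left thorns. By Lemma~\ref{L:sides}(ii), $B$ is rightward. The set $Z_B$ contains $[a,0]$, and is nowhere dense in $[0,b]$ by Lemma~\ref{L:sides}(iii). So $B$ is a bridge for the tip $0$. The trace constructed in Section~\ref{S:sufficiency} starts at $-1$.

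Conversely, let $K_\TT$ be continuously generated. By Theorem~\ref{T:criterion} and symmetry, it contains a rightward hull $B$ with base $[-1,1]$. Then $B$ meets $K^+$, so it contains a segment of an axis of the first generation. By Lemma~\ref{L:sides}(i), $B$ has no free right side. Hence, whenever $B$ contains a segment of an axis, it also contains a segment of the axis of a right thorn with apex on the first segment. We obtain an infinite sequence of kept axes, each attached on the right of the preceding one. None of them can have label $*$. Their labels form an infinite branch of $\TT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nonborel}]
By \eqref{E:flow} and Gronwall's inequality, $f(T;\cdot)$ depends continuously on $(T,U)\in[0,\infty)\times C[0,\infty)$. For probability measures, weak convergence is equivalent to locally uniform convergence of the Cauchy transforms. So the continuously generated measures form an analytic set.

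Whether a given thorn is kept depends on only finitely many coordinates of $\TT$. If two trees keep the same thorns of diameter greater than $\epsilon$, then the corresponding sets $K_\TT\cup[-1,1]$ have Hausdorff distance at most $\epsilon$. By Carath\'eodory's kernel theorem, $\TT\mapsto\mu_{K_\TT}$ is continuous. Its image is the required compact family, and Proposition~\ref{P:reduction} gives completeness.
\end{proof}

\begin{remark}
Every $K_\TT$ is generated by a driving function with a single jump. Indeed, by Lemma~\ref{L:trace} we can follow $F$ from $a$ to $0$, and then from $b$ to $0$. The whole complexity lies in deciding whether this one jump can be avoided.
\end{remark}

\section{Radial Loewner equation}\label{S:radial}

For a Loewner chain $f_t$ let $X_t$ be the complement of $f_t(\DD)$ in the Riemann sphere. These continua decrease to $\{\infty\}$. Pommerenke's theorem \cite[Theorem 1]{pom66} states that \eqref{E:radial} holds with $\kappa$ continuous if and only if the following is true. For each $\epsilon>0$ there is a $\delta>0$ such that, for $0\le t-s\le\delta$, a crosscut of $f_t(\DD)$ of spherical diameter less than $\epsilon$ separates $X_s\setminus X_t$ from $0$.

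The chordal criterion \cite[Theorem 2.6]{lsw} is the same condition with the target point on the boundary. We use the standard consequence. Suppose that a M\"obius map of $\DD$ onto $\HH$ carries an increasing family of subsets of $\DD\setminus\{0\}$, indexed by a compact interval, to a family of hulls. Up to a time change, the first family has a continuous radial driving function if and only if the second has a continuous chordal one. The two driving points correspond to the same prime end.

\begin{proof}[Proof of Theorem~\ref{T:radial}]
The function $f_0$ depends continuously on $\kappa$, so the continuously generated functions form an analytic set. Uniform continuity in the spherical metric is a Borel condition, so the second set in the theorem is analytic as well.

Let $\Lambda$ be the union of $\overline\DD$ and the ray $[1,\infty]$. Choose a conformal map $\varphi:\HH\to\CC\setminus\Lambda$ with $\varphi(0)=\infty$ which takes $(-1,0)$ and $(0,1)$ onto the two sides of the ray. Fix a M\"obius map $m:\DD\to\HH$. Let $f=f_\TT\in S$ be the affine normalization of $\varphi\circ F_{K_\TT}\circ m$. It is spherically continuous on $\overline\DD$, and it depends continuously on $\TT$. We show that $f$ is continuously generated if and only if $\TT$ is ill-founded.

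We suppress the normalization and identify $\partial\DD$ with $\RR\cup\{\infty\}$ by means of $m$. Thus $f=\varphi\circ F$, and the set omitted by $f$ is $X=\Lambda\cup\varphi(K_\TT)$.

Suppose $\TT$ is ill-founded. Draw the ray from $\infty$ to $1$. Then go once around the circle, in the direction that ends at the prime end corresponding to $-1$. So far Pommerenke's condition clearly holds. Now follow $\varphi\circ\eta$, where $\eta$ is the trace from Proposition~\ref{P:reduction}. Read backward, the filled curve gives a Loewner chain for $f$ with continuous driving function.

Conversely, let $f_t$ be such a chain. Put $h_t=f_t^{-1}\circ f$. As in Lemma~\ref{L:equi}, $h_t$ is continuous on $\overline\DD$. Let $Q_t$ be the interior, in $\partial\DD$, of the set where $f\in X_t$. Equivalently, $Q_t$ is the largest open set on which $|h_t|=1$. These sets decrease in $t$, and $Q_0=\partial\DD$.

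We first find a time $t$ at which $Q_t$ is nonempty but contains neither $(a,0)$ nor $(0,b)$. Let $t_1$ be the supremum of the times at which $Q_t$ contains one of these two intervals. It is finite because $X_t\downarrow\{\infty\}$. The set $Q_{t_1}$ is nonempty, since $X_{t_1}=\bigcap_{t<t_1}X_t$ if $t_1>0$. By Loewner's ordinary differential equation, $f_t^{-1}\circ f_{t_1}$ has modulus one on any given closed arc not containing $\kappa(t_1)$, provided $t>t_1$ is close enough to $t_1$. So $Q_t\ne\emptyset$ for such $t$. We fix one.

Send a point of $Q_t$, and its image under $h_t$, to $\infty$ by M\"obius maps onto $\HH$. With suitable normalization $h_t$ becomes $F_N$, where $N$ is a locally connected, continuously generated hull corresponding to $X\setminus X_t$. By Theorem~\ref{T:criterion}, $N$ has a tip and a bridge $B$. In particular $F_N$ is real on no interval in $[a_N,b_N]$. Hence $J=\partial\DD\setminus Q_t$ is the arc corresponding to $[a_N,b_N]$. It meets both $(a,0)$ and $(0,b)$.

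Consider a segment of an axis whose image under $\varphi$ misses $X_t$. Each point of this image separates the part of $X$ beyond it from $X_t$. Hence the proof of Lemma~\ref{L:sides}(i) applies to these arcs, both in $N$ and in $B$. By Lemma~\ref{L:sides}(iii) and the definition of $J$, every interval in $J\cap(0,b)$ contains an interval that is left-covered for $N$. Likewise every interval in $J\cap(a,0)$ contains a right-covered one. Since $N$ has a tip, $J$ cannot run from a point of $(0,b)$ through $\infty$ to a point of $(a,0)$. Therefore $0$ is an interior point of $J$.

The continuum $X_t$ contains $\infty$ and is not a point, so it contains an end of the ray. Choose $x>0$ so small that $[0,x]\subset J$, and such that $F(x)\in(0,1)$ and $\varphi([0,F(x)])\subset X_t$. Since $f(0)\ne f(x)$, the parameters $0$ and $x$ correspond to distinct points of the base of $N$. The part of $N$ cut off by the image of a crosscut from $0$ to $x$ corresponds to a subset of $\varphi(K^+)$. The closure of a bridge contains the whole base, so $B$ meets this part. Consequently $B$ contains the image of a segment of an axis of $K^+$. By the same argument it contains one from $K^-$.

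If $B$ is rightward, it has no free right side. Starting from the segment in $K^+$, we obtain an infinite sequence of kept axes, each attached on the right of the preceding one, as in Proposition~\ref{P:reduction}. Their images miss $X_t$, because they lie beyond a point that is not in $X_t$. Their labels determine an infinite branch of $\TT$. If $B$ is leftward, we argue in the same way in $K^-$. In either case $\TT$ is ill-founded.
\end{proof}

\end{document}
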